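# Calibrating Morgan's Hexagonal Surfaces of Kapouleas

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Morgan's theorem that the norm on $\mathbf R^3$ with a hexagonal prism as Wulff shape admits compact immersed constant-mean-curvature surfaces of Kapouleas type. The pieces are explicit, and a piecewise affine calibration proves equilibrium.

## 1. Introduction

Round spheres were the only known closed surfaces of constant mean curvature in $\mathbf R^3$ until H. Wente [W] found his immersed tori in 1986. N. Kapouleas [K] went on to build examples of higher genus from spheres, unduloids, and nodoids. F. Morgan [M, Theorem 3.3] carried this construction over to the norm whose Wulff shape $W$ is a regular hexagonal prism. His surface is polyhedral: six prisms sit at the corners of a large hexagon, joined by unduloids along its sides and by nodoids along its diagonals [M, Figure 1.1]. We reprove his result as Theorem 3.4.

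The proof in [M], the only earlier one we know, finds the dimensions of the pieces by applying the implicit function theorem to two nonlinear systems. This gives equilibrium under translations of faces. General variations then require a decomposition along the edges, the co-area formula, and an isoperimetric lemma for rectangular annuli. We replace all of this by two steps. First, we write the prisms and the necks between them as $\frac12(W+Y)$ and $\frac12(W-Y)$, where $Y$ is a prism with prescribed face areas. One difference of squares then solves all the equations for the faces. Second, we exhibit a calibration, so that Stokes' theorem handles all variations at once.

**1.1. Acknowledgements.** The shapes of the pieces, their arrangement, and the use of an extra period to close up the surface are Morgan's. Our calibration is a Cahn–Hoffman vector field [HC], a standard tool for crystalline curvature; see Bellettini, Novaga, and Paolini [BNP], and Požár [P] for explicit examples on surfaces with holes. Piecewise affine fields with matching normal components are familiar from mixed finite elements [BF]. The formula $\frac12(W\pm Y)$ imitates Bonnet's parallel surfaces, whose polyhedral version, including the mixed-area computation behind 3.1(1), is in Bobenko, Pottmann, and Wallner [BPW]. No result of these papers is assumed below.

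## 2. First Variation and Calibrations

This section gives a criterion for mean curvature 1 (Lemma 2.2) and a way to meet it on hexagonal faces (Lemma 2.3).

**2.1. Norms and first variation.** The norm with Wulff shape $W$ is $\Phi(\nu)=\max_{w\in W}w\cdot\nu$. An oriented immersed polyhedral surface $S$ with unit normal $\mathbf n$ has energy $\int_S\Phi(\mathbf n)$. Move its position vector $x$ to $x+\tau\mathbf v$, where $\mathbf v$ is compactly supported, continuous on $S$, and smooth on each face. Let $\delta\Phi(\mathbf v)$ be the derivative of the energy at $\tau=0^+$, which exists because $\Phi$ is convex. As in [M], $S$ has *mean curvature 1* if the first variation of energy minus twice volume is never negative:
$$\delta\Phi(\mathbf v)\ge 2\int_S\mathbf v\cdot\mathbf n\quad\text{for all }\mathbf v .$$

In an oriented plane, $\wedge$ denotes the area form. Thus $\oint\xi\wedge dx$ is the outward flux of $\xi$ through a counterclockwise polygon, and $\oint x\wedge dx$ is twice the enclosed area. Divergence is unaffected by linear changes of coordinates.

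**2.2. Lemma.** *Let $S$, without boundary, be cut into convex planar cells, each carrying an affine vector field $\xi$. Suppose that*

(a) *$\xi\in W$ and $\xi\cdot\mathbf n=\Phi(\mathbf n)$;*

(b) *along a segment common to two cells, the jump of $\xi$ is parallel to the segment;*

(c) *the tangential divergence of $\xi$ is $2$ on each cell.*

*Then $S$ has mean curvature 1.*

*Proof.* Take oriented orthonormal coordinates $(a,b)$ on a cell. By (a), the energy density of the moved cell is at least $\det(\xi,\,x_a+\tau\mathbf v_a,\,x_b+\tau\mathbf v_b)$, with equality at $\tau=0$. Hence
$$\delta\Phi(\mathbf v)\ge\int_S J,\qquad J=\det(\xi,\mathbf v_a,x_b)+\det(\xi,x_a,\mathbf v_b).$$
Since $\xi\cdot\mathbf n$ is constant on the cell, $\xi_a$ and $\xi_b$ are tangential, and (c) gives $\xi_a\times x_b+x_a\times\xi_b=2\mathbf n$. The 1-form $\theta=\det(\xi,\mathbf v,dx)$ therefore satisfies
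$$d\theta=(J-2\,\mathbf v\cdot\mathbf n)\,da\,db .$$
By (b), adjacent cells induce the same form $\theta$ on their common segment. Stokes' theorem gives $\int_S J=2\int_S\mathbf v\cdot\mathbf n$. ∎

Now fix a convex planar hexagon $H$ with vertices $w_k$, $k$ mod 6. Let $P$ be a hexagon, not necessarily convex, which the spokes from $0$ to its vertices $x_k$ cut into six triangles $T_k=0x_kx_{k+1}$. A *fan field* on $P$ is affine on each $T_k$, equals $w_k$ at $x_k$, and has jumps parallel to the spokes. On $\partial P$ it is the map $w$ sending each side $x_kx_{k+1}$ affinely onto $w_kw_{k+1}$. Its *central values* $c_k$ are its values at $0$ in the triangles $T_k$. If they lie in $H$, then by convexity the whole field does.

**2.3. Lemma.** *Suppose that $P$ has a fan field with constant divergence $\kappa$ and central values in the interior of $H$. Then the same holds for every pair $(P',\kappa')$ sufficiently near $(P,\kappa)$ such that*
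$$\oint_{\partial P'}w\wedge dx=\frac{\kappa'}2\oint_{\partial P'}x\wedge dx. \tag{1}$$

*Proof.* The jump across the $k$th spoke vanishes at $x_k$, so it is parallel to the spoke exactly when $c_{k-1}\wedge x_k=c_k\wedge x_k$. Fan fields are therefore parametrized by their six fluxes $\phi_k=\frac12(c_k+w_k)\wedge x_k$ through the spokes. Indeed, $\phi_k$ and $\phi_{k+1}$ determine $c_k$, continuously in all the data, because $x_k$ and $x_{k+1}$ are independent. The divergence on $T_k$ is $\kappa$ exactly when
$$\phi_{k+1}-\phi_k=\int_{x_k}^{x_{k+1}}w\wedge dx-\frac\kappa2\,x_k\wedge x_{k+1}.$$
For $(P',\kappa')$, the six right-hand sides sum to zero by (1). Keep the old value of $\phi_0$ and solve for the others in turn. The new central values are close to the old ones. ∎

## 3. The Surfaces of Delaunay and Kapouleas

We construct prisms and necks, show in Proposition 3.3 that surfaces assembled from them have mean curvature 1, and assemble a compact one in Theorem 3.4.

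**3.1. The hexagonal norm and its blocks.** From now on $W=H\times[-1,1]$, where $H$ is the regular hexagon of inradius 1 with outer normals $e_k=(\cos\frac{k\pi}3,\sin\frac{k\pi}3,0)$.

Choose *weights* $p=(p_0,\dots,p_5)$ near 1 with $\sum p_ke_k=0$. There is then a hexagon with outer normals $e_k$ whose $k$th side is $p_k$ times that of $H$. Dilate it by the factor $u$ that gives it the area of $H$, put its centroid at $0$, and call it $K$. Set
$$Y=K\times[-1/u,\,1/u].$$
The $k$th side face of $Y$ has $p_k$ times the area of the corresponding face of $W$. The top and bottom have the same area as those of $W$, and we give them weight 1.

The *blocks* $B^\pm(p)$ have vertices $\frac12(w\pm y)$, where $w$ and $y$ are corresponding vertices of $W$ and $Y$. We *label* each vertex, edge, and face of a block by its counterpart in $W$. Edges and faces are parallel to their labels. The block $B^+(p)$ is a convex prism, which varies continuously with $p$ and equals $W$ when all weights are 1.

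Let $w$ run counterclockwise around a face $G$ of $W$, and let $y$ run around the corresponding face of $Y$, of weight $p_G$, both linearly on each edge. For $x=\frac12(w\pm y)$ we have $w-x=\frac12(w\mp y)$, and so
$$
\begin{aligned}
\oint w\wedge dx-\oint x\wedge dx
&=\frac14\oint(w\wedge dw-y\wedge dy)\pm\frac14\oint d(w\wedge y)\\
&=\frac12(1-p_G)\operatorname{area}G .
\end{aligned}\tag{1}
$$
The answer is the same for both blocks, and it is unchanged by translating them.

**3.2. Necks and assemblies.** For small $t\neq0$, of either sign, take the weights $(1-t,1,1,1-t,1,1)$. Use $1/\sqrt3$ as the unit on the second axis, so that $W$ has vertices $(\pm1,\pm1,\pm1)$ and $(0,\pm2,\pm1)$. Then $K$ has vertices $u(\pm1,\pm(1-t))$ and $u(0,\pm(2-t))$. Equality of areas reads $2u^2(3-2t)=6$, so
$$u=u(t)=(1-2t/3)^{-1/2}.$$
Put
$$s=\frac{u-1}2\sim\frac t6,\qquad r=\frac{1-u(1-t)}2\sim\frac t3,\qquad q=\frac{1-1/u}2\sim\frac t6 .$$
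The vertices of $B^-$ are
$$(-s,\,r,\,q)\ \text{ with label }(1,1,1),\qquad (0,\,r-s,\,q)\ \text{ with label }(0,2,1),$$
and their mirror images in the coordinate planes. Thus $B^-$ is a small slab over an hourglass. Its *ends* are the two rectangles of weight $1-t$, and its other six faces form the *neck* $N_t$. We write $P_t$ for the prism $B^+$ with these weights. Measured along $e_0$, the prism has length $u+1$, and the neck has signed length $2s=u-1$.

An *assembly* is a locally finite collection of prisms $B^+(p)$ and necks, translated and rotated about the vertical by multiples of $\pi/3$ together with their labels, such that

- each end of a neck is centered in a face of a prism with the same label and weight;
- each prism face of weight other than 1 receives exactly one end.

We cut the ends out of those faces and glue in the necks, ignoring all other intersections. The edges of each hole keep their labels from the neck.

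Give every face the outer normal of its label. If $t>0$, the neck sticks out of the prism, and its normals point out of the slab. If $t<0$, it is drilled into the prism, and its normals point into the slab. Near the rim of a hole, the surface is thus the outward oriented boundary of a prism with a slab added or removed. Hence an assembly is an oriented immersed surface without boundary.

**3.3. Proposition.** *Every assembly whose weights are sufficiently near 1 has mean curvature 1.*

In particular, alternating $P_t$ and $N_t$ along a line gives the *hexagonal unduloids* ($t>0$) and *hexagonal nodoids* ($t<0$) of [M, Proposition 3.2], with period $2u(t)$.

*Proof.* On each face $F$, with label $G$, we construct a piecewise affine field $\xi$ with values in $G$, divergence 2, and jumps parallel to the cuts, which maps each edge of $F$ into its label. Lemma 2.2 then applies: along an edge of the surface, both values of $\xi$ lie in one parallel edge of $W$, so (b) holds there too. We record only the tangential part of $\xi$.

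The flux of such a field through an edge is determined by the label. By 3.1(1), every face is *balanced*: the total flux through its boundary is twice its area. Indeed, a face without a hole has weight 1, and for a face with a hole the outer and inner rectangles give equal contributions, which cancel. There are three kinds of faces.

*Rectangles.* Let $\xi$ be the affine map taking the vertices to their labels. Its divergence is constant, and equals 2 by balance.

*Rectangles with a hole.* Choose centered coordinates $(a,b)$ in which $G=[-1,1]^2$. Then $F$ is a rectangle $[-R,R]\times[-Q,Q]$, with $R$ and $Q$ near 1, minus a hole whose corner $(r,q)$ has label $(1,1)$. Let $\sigma=\pm1$ be the common sign of $r$ and $q$. Extend the sides of the hole to cut $F$ into eight rectangles. On each, let $\xi_1$ be affine in $a$ alone and $\xi_2$ affine in $b$ alone. Make $\xi_1$ odd in $a$ and $\xi_2$ odd in $b$, with these values:

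- $\xi_1=1$ on $a=R$; on $a=|r|$, $\xi_1=\sigma$ along the hole and $\xi_1=\alpha$ elsewhere;
- $\xi_2=1$ on $b=Q$; on $b=|q|$, $\xi_2=\sigma$ along the hole and $\xi_2=\beta$ elsewhere.

Normal components match across the cuts. The four rectangles sharing a side with the hole have divergence
$$\frac{\alpha}{|r|}+\frac{1-\sigma}{Q-|q|}\qquad\text{or}\qquad\frac{1-\sigma}{R-|r|}+\frac{\beta}{|q|}.$$
Choose $\alpha$ and $\beta$ to make both equal 2. Then $\alpha=O(|r|)$ and $\beta=O(|q|)$ are small, so $\xi$ takes values in $G$. The four corner rectangles have a common divergence, which equals 2 by balance.

*Hexagons.* The top and bottom of a prism are balanced and close to $H$. Apply Lemma 2.3, starting from the field $\xi(x)=x$ on $H$.

For the top or bottom of a neck, use the coordinates of 3.2 and divide the hourglass by $s$. Balance becomes 2.3(1) with $\kappa'=2s$. As $t\to0$, we have $\kappa'\to0$, and the rescaled hourglass tends to the one with vertices $(\pm1,\pm2)$ and $(0,\pm1)$. On this limit define
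$$
\xi(a,b)=\begin{cases}
\left(\frac{1-a}2,\ \frac b2\right)&\text{on the triangle }0,\ (-1,-2),\ (-1,2),\\[3pt]
(-a,\ 1+2a+b)&\text{on the triangle }0,\ (-1,2),\ (0,1),
\end{cases}
$$
and extend by reflection in the axes. This field has divergence 0 and takes the vertices to their labels. Its central values $(\pm\frac12,0)$ and $(0,\pm1)$ are interior to $H$. There is no jump across the spoke to $(0,1)$, and the jump $(-\frac12,1)$ at $0$ across the spoke to $(-1,2)$ is parallel to that spoke. So it is a fan field, and Lemma 2.3 gives a fan field $\xi'$ of divergence $2s$ on the rescaled hourglass. The required field is $\xi'(x/s)$. ∎

**3.4. Theorem** (Morgan). *For the hexagonal prism Wulff shape there is a compact immersed polyhedral surface of mean curvature 1 and genus 4. It consists of six prisms at the vertices of a regular hexagon, joined by hexagonal unduloids along the sides and by hexagonal nodoids along the three long diagonals. For every sufficiently large $m$, there is such a surface with $m$ necks on each side and $2m+1$ on each diagonal.*

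*Proof.* Since $e_1+e_5=e_0$, for small $t\ge0$ we may form the prism
$$A=B^+(1+t,\,1-t,\,1,\,1,\,1,\,1-t).$$
By mirror symmetry, the normal lines through the centers of faces 0, 1, and 5 meet at a point $o$. Let $d_0(t)$ be its distance from face 0, and $d_1(t)$ its distance from faces 1 and 5. These functions are continuous and equal 1 at $t=0$.

Place $A$ with $o$ at $-Le_0$, and rotate about the vertical axis by multiples of $\pi/3$. This puts six prisms at the vertices of a regular hexagon of side $L$. Their faces of weight $1-t$ look at each other along the sides, and their faces of weight $1+t$ along the diagonals, which have length $2L$.

A chain of $j$ necks $N_t$, separated by $j-1$ prisms $P_t$, spans the distance
$$j(u-1)+(j-1)(u+1)=(2j-1)u(t)-1.$$
Use $m$ necks $N_t$ on each side and $2m+1$ necks $N_{-t}$ on each diagonal. For $t>0$ the chains fit, and we obtain an assembly, provided that
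$$L=2d_1(t)+(2m-1)u(t)-1,\qquad 2L=2d_0(t)+(4m+1)u(-t)-1 .$$
The first equation defines $L$, and the second becomes
$$4m\,\bigl(u(t)-u(-t)\bigr)=2d_0(t)-4d_1(t)+2u(t)+u(-t)+1. \tag{1}$$
Fix $t_0>0$ so small that Proposition 3.3 applies for $0<t\le t_0$. At $t=0$, the left side of (1) is 0 and the right side is 2. At $t=t_0$, the left side is the greater for all large $m$, because $u(t_0)>u(-t_0)$. Hence (1) has a solution $t\in(0,t_0)$.

The resulting assembly is compact and has mean curvature 1. Topologically it is a connected union of six spheres and nine tubes, so its genus is $9-6+1=4$. ∎
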